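# Change Acceleration and Detection up to an Additive Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the change acceleration and detection problem of Song and Fellouris, in which treatments chosen in real time govern both the responses and the time of the change. Its optimal expected sample size has so far been characterized to first order. We determine it up to an additive constant for every strongly connected finite-state change-point model, and hence for every finite memory model. The constant does not depend on the false alarm level, the prior probability of the change, or the hazards. The formula contains a term that is logarithmic in the mean time of the change, and it is attained by an explicit procedure. For general change-point models we obtain non-asymptotic bounds with a logarithmic remainder. Finally, we show that without assumptions on the change-point model, the Kullback–Leibler numbers of the responses do not determine even the first-order term.

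## 1. Introduction

In Bayesian sequential change detection, an observer waits for a latent event whose law is given in advance [9, 11]. In some applications the observer also helps to bring the event about. An instructor, for example, chooses tasks both to teach a skill and to find out whether it has been learned. The task that teaches best need not be the one that reveals the most.

### 1.1. The problem

Song and Fellouris [10] formulated this conflict as follows. The treatments assigned so far determine the hazard of the change. The current treatment determines the pre-change and post-change laws of the response. One seeks the smallest expected number of observations, $V(\alpha)$, among procedures with false alarm probability at most $\alpha$. Under stability and growth conditions, their main result [10, Corollary 6.2] is
$$
V(\alpha)=\Big(\lambda^*+\frac{|\log\alpha|}{D^*}\Big)(1+o(1)),\qquad \alpha\to0,
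$$
where $\lambda^*$ is the smallest expected time of the change and $D^*$ is the best rate of detection. They attain this by alternating between two blocks of treatments. When the change is rare, the error allowed by this formula can exceed the whole detection delay. We ask for the value of $V(\alpha)$ up to a bounded number of observations.

### 1.2. Literature review

We know of no sharper result for this problem than that of [10]. With a single treatment and a geometric prior, Shiryaev's rule is optimal [9], and higher-order approximations to its delay are given in [11].

For sequential design in hypothesis testing, the first-order theory of Chernoff [2] was refined by Keener [3] and by Lalley and Lorden [4]. Change detection with a choice of experiments is studied in [1, 5, 7, 12]. In particular, Lubenia and Banerjee [7] obtain a bounded excess delay under constraints on the use of experiments, and Lo and Bloch [5] obtain a second-order expansion under a covertness constraint. In these works the experiments do not affect the change-point.

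We take from [10] the model, the adjusted information numbers and the use of repeated blocks. Selecting experiments by thresholds on a detection statistic appears in [1, 7, 10]. Bounds based on the drift of the log posterior odds are standard in active testing [8], and our overshoot estimate is of the type due to Lorden [6].

### 1.3. Main results

Our main result concerns strongly connected finite-state models. If $\pi_0$ is the probability that the change precedes the first observation, then for all $0<\alpha<1-\pi_0$,
$$
\left|\,V(\alpha)-(1-\pi_0-\alpha)(\lambda+w)-\frac1{D^*}\log\frac{1-\pi_0}{\alpha}\,\right|\le C. \tag{1.1}
$$
Here $1/\lambda$ is the largest sustainable hazard, and $w$ is an explicit quantity of order $\log\lambda$. The constant $C$ depends only on the response densities and the number of states. The hazards may be arbitrarily close to zero, to one, or to each other.

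We construct a procedure that attains (1.1). The procedure recommended in [10] does not: its excess can grow like $\log\log(1/\alpha)$ even in a fixed model with two treatments.

For general change-point models we bound $V(\alpha)$ from both sides without periodicity or stability assumptions. This gives a bounded gap for a class of fixed models with infinite memory. We then show that no formula based on Kullback–Leibler numbers can cover all models.

### 1.4. Outline

Section 2 formulates the problem. Section 3 defines the procedure, and Section 4 establishes its optimality. Section 5 treats general models, and Section 6 concludes. The proofs are in the appendices.

## 2. Problem formulation

### 2.1. Setup

At time $t\ge1$ a treatment $X_t\in[K]=\{1,\dots,K\}$ is assigned and a response $Y_t$ is observed. Let $\mathcal F_t$ be generated by the first $t$ treatments and responses. Each $X_t$ is $\mathcal F_{t-1}$-measurable. The change-point is $\Theta$, and $L_t=\mathbf 1\{\Theta\le t\}$.

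*Response model.* Given the past, $L_t$ and $X_t=x$, the response has density $f_x$ if $L_t=0$ and $g_x$ if $L_t=1$. We assume throughout that, for each $x$,
$$
I_x\equiv\int g_x\log\frac{g_x}{f_x}>0,\qquad \int g_x\Big(\log^+\frac{g_x}{f_x}\Big)^2<\infty, \tag{2.1}
$$
and we put $I_{\min}=\min_xI_x$. This is weaker than the moment condition in [10].

*Change-point model.* We have $\mathsf P(\Theta=0)=\pi_0<1$. Given the past and $L_{t-1}=0$, the change occurs at time $t$ with probability $\Pi_t=\pi(H_t)\in[0,1)$. Here $H_t=X_1\cdots X_t$ is the word of treatments assigned so far. We call $\Pi_t$ the *hazard* and write $\omega(p)=-\log(1-p)$.

*Finite-state models.* A model is *finite-state* if
$$
\Pi_t=\Psi(X_t,S_{t-1}),\qquad S_t=\Phi(X_t,S_{t-1}),
$$
where $S_t$ ranges over $N<\infty$ states and $S_0$ is given. We regard the pair $e=(x,s)$ as an edge from $s$ to $\Phi(x,s)$, and set
$$
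p_e=\Psi(x,s),\qquad D_e=I_x+\omega(p_e).
$$
The edge used at time $t$ is denoted by $e_t$. In Sections 3 and 4 we assume that this directed multigraph is strongly connected and that $\Psi\not\equiv0$. A model whose hazard depends only on the current and the last $\kappa$ treatments is strongly connected, with $N=K^\kappa$. The *memoryless* model has $N=1$.

### 2.2. The optimization problem

A procedure consists of an assignment rule, defined for all $t$, and an $\{\mathcal F_t\}$-stopping time $T$. We study
$$
V(\alpha)=\inf\{\mathsf E[T]:\ \mathsf P(T<\Theta)\le\alpha\}.
$$
Since $V(\alpha)=0$ for $\alpha\ge1-\pi_0$, we assume $0<\alpha<1-\pi_0$ and set
$$
A=\log\frac{1-\pi_0}{\alpha}.
$$
Unless stated otherwise, $C$ and $O(1)$ denote quantities bounded in terms of the response model and, for finite-state models, of $N$. The value of $C$ may change from line to line.

### 2.3. Posterior odds

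Let $\Gamma_t=\mathsf P(L_t=1\mid\mathcal F_t)/\mathsf P(L_t=0\mid\mathcal F_t)$. Bayes' formula gives [10, Lemma 2.1]
$$
\Gamma_0=\frac{\pi_0}{1-\pi_0},\qquad \Gamma_t=\frac{\Gamma_{t-1}+\Pi_t}{1-\Pi_t}\,\frac{g_{X_t}(Y_t)}{f_{X_t}(Y_t)}. \tag{2.2}
$$
For a finite stopping time $T$ and an $\mathcal F_T$-measurable $Z\ge0$, the definition of $\Gamma_t$ yields
$$
\mathsf E[Z;L_T=1]=\mathsf E[Z\Gamma_T;L_T=0]. \tag{2.3}
$$
In particular, $\Gamma_T\ge b$ implies $\mathsf P(T<\Theta)\le1/(1+b)$.

## 3. Proposed procedure

### 3.1. Cycles

A *cycle* is a closed directed path that repeats no state. Let $p(c)$ and $D(c)$ be the averages of $p_e$ and $D_e$ over the edges of a cycle $c$, and define
$$
\frac1\lambda=\max_cp(c),\qquad D^*=\max_cD(c),\qquad r(c)=\lambda\big(1-\lambda p(c)\big)\in[0,\lambda].
$$
Thus $r(c)$ is the acceleration lost by repeating $c$ for $\lambda$ steps.

Two cycles *meet* if they share a state. Let $\mathcal N_c(y)$ be the set of cycles joined to $c$ by a chain of cycles in which consecutive members meet and every member $c'$ satisfies $r(c')\le r(c)+y$. Define
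$$
D_c(y)=\max_{c'\in\mathcal N_c(y)}D(c'),\qquad k(c)=\int_1^\lambda\frac{dy}{y\,D_c(y)},\qquad w=\min_c\{r(c)+k(c)\}. \tag{3.1}
$$
The function $D_c$ is a nondecreasing, right-continuous step function. By strong connectivity it equals $D^*$ for $y\ge\lambda$. Also,
$$
\frac{\log\lambda}{D^*}\le w\le\frac{\log\lambda}{I_{\min}}.
$$

These definitions can be read as follows. At the time of the change the odds are of order $1/\lambda$. Before the change, they reach $y/\lambda$ only about $\lambda/y$ times. At that level one can therefore afford the cycles in $\mathcal N_c(y)$, and $k(c)$ is the resulting time for the odds to climb from $1/\lambda$ to $1$.

### 3.2. Definition

Choose a *base cycle* $c_0$ that minimizes $r+k$ among the cycles with $r\le\lambda/2$, and fix a state $s_0$ on it. Let $1=y_1<\dots<y_J\le\lambda$ consist of $1$ and the jump points of $D_{c_0}$ in $(1,\lambda]$. Choose $c_j\in\mathcal N_{c_0}(y_j)$ with $D(c_j)=D_{c_0}(y_j)$, and set
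$$
b_0=0,\qquad b_j=y_j/\lambda\quad(1\le j\le J),\qquad b_{J+1}=\infty.
$$

For $j\ge1$, choose a closed walk from $s_0$, possibly empty, that visits a state of $c_j$ and whose edges, counted with multiplicity, split into distinct cycles of $\mathcal N_{c_0}(y_j)$. Such a walk is obtained by splicing together a chain from $c_0$ to $c_j$. We call it the $j$th *tour*, and cut it at a state of $c_j$ into an outward part $P_j$ and a return part $Q_j$. Let $P_0$ and $Q_0$ be empty.

The assignment rule first moves to $s_0$ along a shortest path. It then performs rounds, each of which starts and ends at $s_0$:

1. Find the $j$ for which the current odds lie in $[b_j,b_{j+1})$, and follow $P_j$.
2. As long as the odds lie in $[b_j,b_{j+1})$, traverse $c_j$, checking the condition before each traversal.
3. Follow $Q_j$.

This rule does not depend on $\alpha$. The stopping rule is
$$
\widetilde T=T_\alpha\wedge n_\alpha,\qquad T_\alpha=\inf\{t\ge0:\Gamma_t\ge1/\alpha\},
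$$
where $n_\alpha$ is the least integer $n$ with $\mathsf P(T_\alpha\wedge n<\Theta)\le\alpha$. The truncation serves only to use up the false alarm budget.

## 4. Optimality up to an additive constant

Write
$$
U(\alpha)=(1-\pi_0-\alpha)(\lambda+w)+\frac{A}{D^*}.
$$

### 4.1. Upper bound

**Theorem 4.1.** *The integer $n_\alpha$ is finite, $\mathsf P(\widetilde T<\Theta)\le\alpha$, and*
$$
\mathsf E[\widetilde T]\le U(\alpha)+C.
$$
*The untruncated rule satisfies $\mathsf P(T_\alpha<\Theta)\le\alpha$ and $\mathsf E[T_\alpha]\le U(\alpha)+C(1+\alpha\lambda)$.*

The proof is in Appendix B. The second statement shows that $n_\alpha$ need not be computed when $\alpha\lambda$ is bounded.

### 4.2. Universal lower bound

**Theorem 4.2.** *Every procedure with $\mathsf P(T<\Theta)\le\alpha$ satisfies*
$$
\mathsf E[T]\ge U(\alpha)-C.
$$

The proof is in Appendix C. Its main step charges each early use of an informative cycle, made after the change, to the acceleration that the same decision loses before the change.

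### 4.3. Optimality

**Corollary 4.1.** *In every strongly connected finite-state model with $\Psi\not\equiv0$, the bound (1.1) holds and $\mathsf E[\widetilde T]\le V(\alpha)+C$.*

For finite memory models, this replaces the factor $1+o(1)$ of [10, Corollary 6.3] by an additive constant. It also removes the assumption that the hazards are bounded away from one. The next result shows that a different design is needed.

**Proposition 4.1.** *Fix a memoryless model with $K=2$, $\pi_0=0$, $\Psi(1)>\Psi(2)$ and $D(1)<D(2)$. As $\alpha\to0$, the procedure of [10], with the blocks and thresholds recommended there, has expected sample size at least*
$$
V(\alpha)+\Big(\frac1{D(1)}-\frac1{D(2)}\Big)\log\log\frac1\alpha-O(1),
$$
*where the last term depends on the model.*

### 4.4. Examples

*Memoryless models.* The cycles are the single treatments. Let $p^*=1/\lambda$, and let $c_0$ have hazard $p^*$. Then $\mathcal N_c(y)=\mathcal N_{c_0}(y+r(c))$ for every $c$. Hence
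$$
k(c_0)\le k(c)+\frac{\log(1+r(c))}{I_{\min}}\le k(c)+r(c)+C,
$$
and therefore
$$
w=\int_{p^*}^1\frac{db}{b\,\max\{D(x):\Psi(x)\ge(1-b)p^*\}}+O(1).
$$
The proof of Theorem 4.1 allows this choice of base, and the assignment rule becomes the following.

> If $\Gamma_{t-1}<p^*$, assign a treatment with the largest hazard. Otherwise, assign a treatment that maximizes $D(x)$ subject to $\Psi(x)\ge(1-\Gamma_{t-1})p^*$.

*Rare changes of fixed shape.* Let $\Psi=\varepsilon\Psi_0$ and $\pi_0=0$, and put $D_{\rm acc}=\max\{D(c):r(c)=0\}$. Every nonzero $r(c)$ is of order $\lambda$. Thus, uniformly in $\alpha$ and $\varepsilon$, with a constant that also depends on $\Psi_0$,
$$
V(\alpha)=(1-\alpha)\Big(\lambda+\frac{\log\lambda}{D_{\rm acc}}\Big)+\frac{|\log\alpha|}{D^*}+O(1).
$$

*A base that does not maximize the hazard.* Let $K=2$, $I_1<I_2$, $\lambda\ge2$ and $0\le R\le\lambda/2$. Let the hazard be $1/\lambda$ if the current and previous treatments are both $1$, let it be $(1-R/\lambda)/\lambda$ if both are $2$, and let it be zero otherwise. Then
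$$
w=\min\Big\{\frac{\log\lambda}{I_1},\ R+\frac{\log\lambda}{I_2}\Big\}+O(1).
$$
For $1\ll R\ll\log\lambda$, the best base is the treatment that accelerates more slowly.

## 5. General change-point models

### 5.1. Assumptions

For a word $h$ of treatments, let
$$
v(h)=\inf_{z\in[K]^{\mathbb N}}\sum_{n\ge0}\prod_{i=1}^n\big(1-\pi(hz_{1:i})\big)
$$
be the smallest expected remaining time to the change. Put $\lambda^*=(1-\pi_0)v(\emptyset)$ and $\bar\lambda=\sup_hv(h)$. The information gathered by a word $z$ after $h$ is
$$
\mathcal I(h,z)=\sum_{i=1}^{|z|}\big(I_{z_i}+\omega(\pi(hz_{1:i}))\big).
$$
We assume that $\bar\lambda<\infty$ and that the following hold for some $D_+,D_-\ge I_{\min}$ and $B\ge0$.

- **(U)** $\mathcal I(h,z)\le D_+|z|+B$ for all words $h,z$.
- **(L)** For each $h$ there is an infinite sequence $z^h$ with $\mathcal I(hz^h_{1:i},z^h_{i+1:j})\ge D_-(j-i)-B$ for all $0\le i<j$.

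### 5.2. Non-asymptotic bounds

Consider the following procedure. If $\Gamma_{t-1}<\bar\lambda$, assign an $x$ that minimizes $(1-\pi(H_{t-1}x))\,v(H_{t-1}x)$. During each run of consecutive times at which the odds are at least $\bar\lambda$, follow $z^h$, where $h$ is the word assigned when the run began. Stop at the first time $\widehat T$ at which the odds are at least $1/\alpha$.

**Theorem 5.1.** *With $C$ depending only on the response model,*
$$
\lambda^*-\alpha\bar\lambda+\frac{A-2B}{D_+}-C\ \le\ V(\alpha)\ \le\ \mathsf E[\widehat T]\ \le\ \lambda^*+\frac{A+B}{D_-}+C\log(e\bar\lambda).
$$

By (1.1), neither $\alpha\bar\lambda$ nor $\log\bar\lambda$ can be dropped, even for memoryless models.

**Remark 5.1.** Theorem 5.1 recovers the first-order formula under the hypotheses of [10, Corollary 6.2], provided that $\pi_0$ stays away from one and the detection block has length $o(|\log\alpha|)$.

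Indeed, fix a small $\epsilon>0$ and let $\alpha$ be small. Repeating the detection block gives (L) with $D_-\ge(1-\epsilon)D^*$ and $B=\epsilon|\log\alpha|$. The hypotheses also bound the information of words of length $\lfloor(1-\epsilon)|\log\alpha|/D^*\rfloor$ by $(1+\epsilon)D^*$ per letter. Completing shorter words to this length by (L) gives (U) with $D_+=(1+\epsilon)D^*$ and $B=3\epsilon|\log\alpha|$. Finally, $\bar\lambda$ is at most their quantity $\widetilde\lambda(\Xi)$ for every block $\Xi$.

**Corollary 5.1.** *Fix a model with $\bar\lambda<\infty$ and*
$$
B_0\equiv\sup_{h,h',z}|\mathcal I(h,z)-\mathcal I(h',z)|<\infty.
$$
*Then $D=\lim_nn^{-1}\max_{|z|=n}\mathcal I(\emptyset,z)$ exists, and (U) and (L) hold with $D_\pm=D$ and $B=6B_0$. Consequently $V(\alpha)$ and $\mathsf E[\widehat T]$ both equal $|\log\alpha|/D+O(1)$, with a constant depending on the model.*

This applies to the stable exponential decay model of [10], and to its polynomial decay model with exponent $r>2$, whenever the link function is locally Lipschitz with values in $(0,1)$. In these models the argument of the link stays bounded. The effect of the history on the $n$th subsequent hazard is geometrically small or $O(n^{1-r})$, respectively, and so is summable. We need neither a monotone link nor a single best treatment for detection.

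### 5.3. Limits of a general formula

One might hope that $V(\alpha)$ is always determined, at least to first order, by the change-point model and the Kullback–Leibler numbers. This is false.

Let $K=2$ and $\pi_0=0$, and let both treatments have the same densities $f,g$, with $I_1=I_2=I$. Put $n=|\log\alpha|/I$ and $\Pi_1=1/2$. For $t\ge2$ let
$$
\omega(\Pi_t)=\begin{cases}I\,\mathbf 1\{t>n/2\},&X_2=1,\\ I/7,&X_2=2.\end{cases}
$$
These hazards are bounded away from one, and $\bar\lambda=O(n)$.

**Proposition 5.1.** *In this model, as $\alpha\to0$,*
$$
V(\alpha)\sim n\Big(\frac78-\frac{\mathrm{TV}(f,g)}{16}\Big),
$$
*where $\mathrm{TV}$ is the total variation distance.*

Take first the Bernoulli laws with means $1/4$ and $3/4$, and then the unit-variance normal laws with means $0$ and $\sqrt{\log3}$. For both pairs, both Kullback–Leibler numbers equal $\frac12\log3$, so the change-point model is the same. The total variation distance is $1/2$ for the first pair and less than $0.42$ for the second. The optimal values therefore differ at first order.

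## 6. Conclusion

For strongly connected finite-state models, we have found the optimal expected sample size up to a constant, uniformly in the error level and the hazards. We have not optimized this constant, and our design involves enumerating the cycles of the state graph. For infinite-state models with rare changes, Theorem 5.1 leaves a remainder of order $\log\bar\lambda$, whose coefficient we have not determined. Proposition 5.1 shows that any extension of (1.1) must restrict the change-point model.

## Appendix A. Proofs regarding the posterior odds process

The results of this appendix hold for every change-point model and every assignment rule. Write
$$
u_t=\log\Gamma_t,\qquad \xi_t=\log\frac{g_{X_t}(Y_t)}{f_{X_t}(Y_t)},\qquad D_t=I_{X_t}+\omega(\Pi_t),
$$
and let $\mathcal G_t$ be generated by $\mathcal F_t$ and $L_0,\dots,L_t$. By (2.3), $\Gamma_t>0$ almost surely on $\{L_t=1\}$. For $t>\Theta$, (2.2) gives
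$$
u_t-u_{t-1}=\xi_t+\omega(\Pi_t)+\epsilon_t,\qquad \epsilon_t=\log(1+\Pi_t/\Gamma_{t-1})\ge0. \tag{A.1}
$$
Given $\mathcal G_{t-1}$ and $L_t=1$, the variable $\xi_t$ has mean $I_{X_t}$, and $e^{-\xi_t}$ has mean at most one. Moreover, $e^{-\xi_t/2}$ has mean at most $\rho\equiv\max_x\int\sqrt{f_xg_x}<1$.

If each $Z_t\ge0$ is $\mathcal F_{t-1}$-measurable and $T$ is an $\{\mathcal F_t\}$-stopping time, then
$$
\mathsf E[Z_\Theta;\,1\le\Theta\le T]=\mathsf E\sum_{t=1}^{T\wedge\Theta}\Pi_tZ_t. \tag{A.2}
$$

**Lemma A.1.** *Let $\tau\ge\Theta$ be a $\{\mathcal G_t\}$-stopping time and $y\in\mathbb R$. On $\{\tau<\infty\}$ define*
$$
\ell(\tau)=\sup\{i\ge0:u_{\tau+i}\le u_\tau\},\qquad \tau'=\inf\{t\ge\tau:u_t\ge y\}.
$$

*(i) Given $\mathcal G_\tau$, both $\ell(\tau)$ and $\#\{t\ge\tau:y\le u_t\le y+1\}$ have mean at most $C$.*

*(ii) $\mathsf E\big[\sum_{\tau<t<\tau'}D_t\mid\mathcal G_\tau\big]\le(y-u_\tau)^++C$.*

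*(iii) For $b>0$, $\ \mathsf E\,\#\{t<\Theta:\Gamma_t\ge b\}\le C/b$.*

*Proof.* By (A.1) and Markov's inequality,
$$
\mathsf P(u_{\tau+i}\le u_\tau+a\mid\mathcal G_\tau)\le e^{a/2}\rho^i.
$$
Taking $a=0$ bounds the mean of $\ell(\tau)$. Taking $a=1$, with $\tau$ replaced by the first subsequent visit to $[y,y+1]$, bounds the number of visits. This proves (i). The same inequality shows that $\tau'-\tau$ has finite conditional mean.

For (ii), we may assume $u_\tau<y$. By (A.1),
$$
\sum_{\tau<t\le\tau'}\xi_t+\sum_{\tau<t<\tau'}\omega(\Pi_t)\le u_{\tau'-1}-u_\tau+\xi_{\tau'}\le y-u_\tau+\sum_{\tau<t\le\tau'}\big(\xi_t-(y-u_{t-1})\big)^+.
$$
Group the terms of the last sum by the integer part $i\ge0$ of $y-u_{t-1}$. By (i) and (2.1), this sum has conditional mean at most
$$
C\sum_{i\ge0}\sum_x\int g_x\Big(\log\frac{g_x}{f_x}-i\Big)^+\le C.
$$
Wald's identity for the left-hand side now gives (ii).

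By (2.3), the expectation in (iii) equals $\mathsf E\sum_{t\ge\Theta}\Gamma_t^{-1}\mathbf 1\{\Gamma_t\ge b\}$. By (i), this is at most $C\sum_{i\ge0}e^{-i}/b$. ∎

Let $\bar\omega=\sup_h\omega(\pi(h))$.

**Lemma A.2.** *Let $T$ be an integrable $\{\mathcal F_t\}$-stopping time, let $\beta=\mathsf P(T<\Theta)$, and let $q>0$.*

*(i) $\mathsf E[u_T;\Theta\le T]\ge\log(1/\beta)-1$ and $\mathsf E[u_T^-;\Theta\le T]\le1$.*

*(ii) $\pi_0u_0^-\le1$ and $-1\le\pi_0u_0^++\log(1-\pi_0)\le0$.*

*(iii) $\mathsf E[(\log q-u_\Theta)^+;1\le\Theta\le T]\le1+q\,\mathsf E[T\wedge\Theta]$.*

*(iv) If all hazards are at most $q$, then $\mathsf E[(u_\Theta-\log q)^+;1\le\Theta\le T]\le C+\bar\omega$.*

*(v) If $\bar\omega<\infty$ and each $a_t\in[0,\bar a]$ is $\mathcal G_{t-1}$-measurable, then*
$$
\mathsf E\sum_{\Theta<t\le T}a_t(u_t-u_{t-1})\le\mathsf E\sum_{\Theta<t\le T}a_tD_t+\bar a.
$$

*Proof.* (i) By (2.3), $\mathsf E[1/\Gamma_T;\Theta\le T]\le\beta$, which gives the second claim. Jensen's inequality gives
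$$
\mathsf E[u_T;\Theta\le T]\ge(1-\beta)\log\frac{1-\beta}\beta=\log\frac1\beta-\mathrm{Ent}(\beta),
$$
where $\mathrm{Ent}\le\log2$ is the binary entropy.

(ii) Use $\pi_0u_0=-\log(1-\pi_0)-\mathrm{Ent}(\pi_0)$, together with $u_0^+\le-\log(1-\pi_0)$ and $u_0^-\le-\log\pi_0$.

(iii) We have $u_\Theta\ge\log\Pi_\Theta+\xi_\Theta$, and $\xi_\Theta^-$ contributes at most one. Now apply (A.2) and the inequality $p\log^+(q/p)\le q$.

(iv) By (2.2),
$$
(u_\Theta-\log q)^+\le\log2+\log^+(\Gamma_{\Theta-1}/q)+\bar\omega+\xi_\Theta^+.
$$
By (A.2) and Lemma A.1(iii), the second term contributes at most
$$
q\,\mathsf E\sum_{t<\Theta}\log^+(\Gamma_t/q)\le q\int_q^\infty\frac{C}{b}\,\frac{db}b=C.
$$

(v) By (2.3) and (A.2),
$$
\mathsf E\sum_{t>\Theta}\epsilon_t\le\sum_t\mathsf E[\Pi_t/\Gamma_{t-1};L_{t-1}=1]\le\sum_t\mathsf E[\Pi_t;L_{t-1}=0]\le1. \tag{A.3}
$$
The claim follows from (A.1) and Wald's identity. ∎

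Combine (i), (ii), part (iv) with $q=1$, and part (v) with $a_t=1$. If $\beta\le\alpha$, we obtain
$$
\mathsf E\sum_{\Theta<t\le T}D_t\ge A-\bar\omega-C. \tag{A.4}
$$
Under (U) we have $\bar\omega\le D_++B$, and the sum in (A.4) is at most $D_+(T-\Theta)^++B$. Hence
$$
\mathsf E(T-\Theta)^+\ge\frac{A-2B}{D_+}-C. \tag{A.5}
$$

## Appendix B. Proof of Theorem 4.1

We use two facts about the graph, here and in Appendix C.

- Every edge lies on a cycle, so $p_e\le N/\lambda$ and $D_e\le ND^*$.
- By successively removing cycles, the edges of any walk split into cycles and fewer than $N$ further edges. We call this the *cycle decomposition* of the walk.

Put $r_0=r(c_0)$. The only properties of the base that we need are
$$
r_0\le\lambda/2,\qquad r_0+k(c_0)\le w+C. \tag{B.1}
$$
To check the second, suppose that every minimizer in (3.1) has $r>\lambda/2$. Then $\lambda/2<w\le\log\lambda/I_{\min}$, so $\lambda\le C$ and the inequality is trivial. Note that (B.1) implies $r_0^2/\lambda\le C$.

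Fix an integer $n$. Let $T=T_\alpha\wedge n$ and $m=\mathsf P(1\le\Theta\le T)$.

*Step 1: time before the change.* Put $\delta_e=1-\lambda p_e$. Then $|\delta_e|\le N$, and the average of $\delta_e$ over a cycle $c$ is $r(c)/\lambda$. By (A.2),
$$
\mathsf E[T\wedge\Theta]=\lambda m+\mathsf E\sum_{t\le T\wedge\Theta}\delta_{e_t}.
$$

Tours have length at most $C$. The sum of $\delta_e-r_0/\lambda$ over the $j$th tour, or over one traversal of $c_j$, is therefore at most $Cb_j$. It is zero for $j=0$. Such a tour or traversal begins at a time $t$ with $\Gamma_t\ge b_j$, and each time begins at most one of each. The initial path and the pieces unfinished at time $T\wedge\Theta$ contribute at most $C$. Thus
$$
\sum_{t\le T\wedge\Theta}\delta_{e_t}\le\frac{r_0}\lambda(T\wedge\Theta)+C\sum_{j=1}^Jb_j\,\#\{t<\Theta:\Gamma_t\ge b_j\}+C.
$$
Since $J\le C$, Lemma A.1(iii) gives $(1-r_0/\lambda)\,\mathsf E[T\wedge\Theta]\le\lambda m+C$. By (B.1),
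$$
\mathsf E[T\wedge\Theta]\le m(\lambda+r_0)+C\le C\lambda. \tag{B.2}
$$

*Step 2: time after the change.* Put $\eta_j=\log b_j$ for $1\le j\le J$ and $\eta_{J+1}=\log(1/\alpha)$. Let $\tau_j=\inf\{t\ge\Theta:u_t\ge\eta_j\}$, so that $T\le\tau_{J+1}$.

Since $D_t\ge I_{\min}$, Lemma A.1(ii) gives
$$
\mathsf E[\tau_1-\Theta;\Theta\le T]\le C+C\,\mathsf E[(-\log\lambda-u_\Theta)^+;\Theta\le T]\le C.
$$
The last step uses Lemma A.2(ii), Lemma A.2(iii) with $q=1/\lambda$, and (B.2).

Let $1\le j\le J$. For $\tau_j+\ell(\tau_j)<t<\tau_{j+1}$, the odds lie in $[b_j,b_{j+1})$. Within $C$ steps of the start of this interval, the rule is repeating $c_j$, and it keeps doing so until $\tau_{j+1}$. Hence
$$
\sum_{\tau_j<t<\tau_{j+1}}D_t\ge D(c_j)\big(\tau_{j+1}-\tau_j-\ell(\tau_j)-C\big).
$$
Since $u_{\tau_j}\ge\max(\eta_j,u_\Theta)$, Lemma A.1(i) and (ii) yield
$$
\mathsf E[\tau_{j+1}-\tau_j\mid\mathcal G_\Theta]\le\frac{(\eta_{j+1}-\max(\eta_j,u_\Theta))^+}{D(c_j)}+C.
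$$
The sum of these fractions over $j$ is at most $k(c_0)+\log(1/\alpha)/D^*$. On $\{\Theta=0\}$, where $u_0<\log(1/\alpha)$, it is also at most
$$
\frac{u_0^-}{I_{\min}}+\frac{\log(1/\alpha)-u_0^+}{D^*}.
$$
Lemma A.2(ii) now gives $\mathsf E(T-\Theta)^+\le mk(c_0)+A/D^*+C$. Adding (B.2) and using (B.1),
$$
\mathsf E[T_\alpha\wedge n]\le m(\lambda+w)+\frac A{D^*}+C. \tag{B.3}
$$

*Step 3: calibration.* Let $n\to\infty$ in (B.3), and use $m\le1-\pi_0$ and $\lambda+w\le C\lambda$. This proves the bound on $\mathsf E[T_\alpha]$. By (2.3), $\mathsf P(T_\alpha<\Theta)\le\alpha/(1+\alpha)<\alpha$.

The probability $\mathsf P(T_\alpha\wedge n<\Theta)$ equals $1-\pi_0>\alpha$ at $n=0$ and decreases to $\mathsf P(T_\alpha<\Theta)$. So $1\le n_\alpha<\infty$. Its $n$th decrement is $\mathsf P(T_\alpha\ge n,\Theta=n)\le N/\lambda$. For $n=n_\alpha$ we therefore have $m\le1-\pi_0-\alpha+N/\lambda$, and (B.3) completes the proof. ∎

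## Appendix C. Proof of Theorem 4.2

We may assume $\mathsf E[T]<\infty$. By the cycle decomposition, (U) holds with $D_+=D^*$ and $B=N^2D^*$. Hence (A.5) gives $\mathsf E[T]\ge A/D^*-C$, which proves the theorem when $\lambda$ is bounded. From now on we assume $\lambda\ge\lambda_0$, where $\lambda_0\ge2N$ is a sufficiently large constant. In particular, $\bar\omega\le\log2$ and $D_e\le C$.

### C.1. Nearly optimal cycles

Define the *slack* of a cycle and the *level* of an edge by
$$
\sigma(c)=r(c)+k(c)-w\ge0,\qquad \theta_e=1+\min_{c\ni e}\sigma(c).
$$
For $\lambda_0$ large, $1+\sigma(c)\le2\lambda$ for all $c$.

For $\theta\ge1$, let $G_\theta$ consist of the edges with $\theta_e\le\theta$. This is the union of the cycles with $1+\sigma(c)\le\theta$, so its connected components are strongly connected. A component can also contain cycles with larger slack. The next lemma controls them.

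**Lemma C.1.** *There is a constant $C_1\ge1$ such that, if $c$ and $c'$ are cycles in the same component of $G_\theta$, then $c'\in\mathcal N_c(C_1\theta)$.*

*Proof.* Let $c_-$ and $c_+$ minimize and maximize $r$ among the cycles of the component, and put $\Delta=r(c_+)-r(c_-)$. Any two cycles of the component are joined by a chain inside it. It therefore suffices to show that $\Delta\le C_1\theta$.

For a cycle $c$ of the component, $\mathcal N_c(y)\subset\mathcal N_{c_-}(y+\Delta)$. Thus $D_{c_-}((1+\Delta)y)\ge D_c(y)$ for $y\ge1$, and a change of variable gives
$$
k(c_-)\le k(c)+\frac{\log(1+\Delta)}{I_{\min}}.
$$
Since $\sigma(c_-)\ge0$, it follows that
$$
r(c)-r(c_-)\le\sigma(c)+\frac{\log(1+\Delta)}{I_{\min}}. \tag{C.1}
$$

For each edge of $c_+$, choose a cycle through it with $1+\sigma\le\theta$. Take all the edges of the chosen cycles, with multiplicity, and remove one copy of $c_+$. What remains has equal in-degree and out-degree at every state, so it splits into cycles of the component.

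Give edge $e$ the weight $\lambda(1-\lambda p_e)-r(c_-)$. A cycle $c$ of the component then has total weight $|c|(r(c)-r(c_-))\ge0$. The weight of $c_+$ is consequently at most the total weight of the chosen cycles. By (C.1),
$$
\Delta\le N\Big(\theta+\frac{\log(1+\Delta)}{I_{\min}}\Big).
$$
As $\theta\ge1$, this implies $\Delta\le C_1\theta$. ∎

For $\theta\ge\theta_e$, let $d_e(\theta)$ be the maximum of $D(c)$ over the cycles in the component of $G_\theta$ that contains $e$. For $\theta<\theta_e$, set $d_e(\theta)=d_e(\theta_e)$. Define
$$
k_e=\int_1^\lambda\frac{d\theta}{\theta\,d_e(\theta)}.
$$
If $e\in c$ and $\theta\ge1+\sigma(c)$, Lemma C.1 gives $d_e(\theta)\le D_c(C_1\theta)$. Integrating, we obtain
$$
k_e\ge k(c)-\gamma(c)\quad\text{for }e\in c,\qquad\text{where }\ \gamma(c)=\frac{\log(C_1(1+\sigma(c)))}{I_{\min}}. \tag{C.2}
$$

### C.2. Time after the change

**Lemma C.2.** *We have*
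$$
\mathsf E(T-\Theta)^+\ge\frac A{D^*}+\mathsf E\sum_{t\le T\wedge\Theta}\Big(p_{e_t}k_{e_t}-\frac{\theta_{e_t}}{16\lambda}\Big)-C.
$$

*Proof.* We define weights $a_t$ for $t>\Theta$. On $\{\Theta=0\}$, let $a_t=1/D^*$. On $\{\Theta\ge1\}$, write $e=e_\Theta$ and let
$$
\bar\theta_t=\max_{\Theta\le i\le t}\theta_{e_i},\qquad a_t=\frac1{d_e(\bar\theta_t)}.
$$
These weights are $\mathcal G_{t-1}$-measurable and at most $1/I_{\min}$.

The walk $e_\Theta,\dots,e_t$ lies in the component of $G_{\bar\theta_t}$ that contains $e$. The sequence $\bar\theta_t$ is nondecreasing and takes at most $KN$ values. Apply the cycle decomposition to each stretch on which it is constant, or to the whole walk if $\Theta=0$. This gives
$$
\sum_{\Theta<t\le T}a_tD_t\le(T-\Theta)^++C.
$$
By Lemma A.2(v),
$$
\mathsf E(T-\Theta)^+\ge\mathsf E[W]-C,\qquad W\equiv\sum_{\Theta<t\le T}a_t(u_t-u_{t-1}). \tag{C.3}
$$

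On $\{\Theta=0\}$ we have $W=(u_T-u_0)/D^*$. Now consider $\{1\le\Theta\le T\}$. Write
$$
\frac1{d_e(\theta)}=\frac1{D^*}+\sum_i\nu_i\mathbf 1\{\theta<\zeta_i\},
$$
where the $\zeta_i>\theta_e$ are the finitely many jump points of $d_e$, and $\nu_i>0$. Then
$$
\frac1{D^*}+\sum_i\nu_i\le\frac1{I_{\min}},\qquad k_e=\frac{\log\lambda}{D^*}+\sum_i\nu_i\log(\zeta_i\wedge\lambda). \tag{C.4}
$$
Let $t_i$ be the last time in $[\Theta,T]$ at which $\bar\theta_t<\zeta_i$. Telescoping gives
$$
W=\frac{u_T-u_\Theta}{D^*}+\sum_i\nu_i(u_{t_i}-u_\Theta).
$$

Put $M=\max(1,16/I_{\min})$ and
$$
Z=u_T^-+\sum_{\Theta<t\le T}\frac{\theta_{e_t}}{M\lambda\Gamma_{t-1}},\qquad Z'=(u_\Theta+\log\lambda)^+.
$$
We claim that
$$
u_{t_i}\ge\log\frac{\zeta_i\wedge\lambda}\lambda-\log M-Z.
$$
If $t_i=T$, this follows from $u_T\ge-u_T^-$. Otherwise $t=t_i+1$ satisfies $\theta_{e_t}\ge\zeta_i$, and the claim follows from
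$$
\log\frac{\theta_{e_t}}{M\lambda\Gamma_{t-1}}\le\frac{\theta_{e_t}}{M\lambda\Gamma_{t-1}}\le Z.
$$
Since $u_\Theta\le Z'-\log\lambda$, the claim and (C.4) give
$$
W\ge\frac{u_T}{D^*}+k_{e_\Theta}-\frac{\log M+Z+Z'}{I_{\min}}. \tag{C.5}
$$

It remains to take expectations over $\{1\le\Theta\le T\}$. By Lemma A.2(iv) with $q=N/\lambda$, the variable $Z'$ contributes at most $C$. The variable $\theta_{e_t}\mathbf 1\{t\le T\}$ is $\mathcal F_{t-1}$-measurable, so (2.3) at time $t-1$ and Lemma A.2(i) give
$$
\mathsf E[Z;1\le\Theta\le T]\le1+\frac1{M\lambda}\mathsf E\sum_{t\le T\wedge\Theta}\theta_{e_t}.
$$
By Lemma A.2(i) and (ii), the terms in $u_T$ and $u_0$ from the two cases contribute
$$
\frac{\mathsf E[u_T;\Theta\le T]-\pi_0u_0}{D^*}\ge\frac A{D^*}-C.
$$
Finally, (A.2) gives $\mathsf E[k_{e_\Theta};1\le\Theta\le T]=\mathsf E\sum_{t\le T\wedge\Theta}p_{e_t}k_{e_t}$. Substituting these estimates into (C.3) and (C.5) proves the lemma. ∎

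### C.3. Completion of the proof

Let $m=\mathsf P(1\le\Theta\le T)\ge1-\pi_0-\alpha$, and define
$$
\phi_e=1+p_e(k_e-\lambda-w)-\frac{\theta_e}{16\lambda}.
$$
Note that $|\phi_e|\le C$. Add $\mathsf E[T\wedge\Theta]$ to both sides of Lemma C.2 and use (A.2). This gives
$$
\mathsf E[T]\ge m(\lambda+w)+\frac A{D^*}+\mathsf E\sum_{t\le T\wedge\Theta}\phi_{e_t}-C. \tag{C.6}
$$

Let $\phi(c)$ be the average of $\phi_e$ over a cycle $c$. We use (C.2), the bound $\theta_e\le1+\sigma(c)$ for $e\in c$, and the identities $k(c)-w=\sigma(c)-r(c)$ and $\lambda p(c)=1-r(c)/\lambda$. They give
$$
\lambda\phi(c)\ge\frac{r(c)^2}\lambda+\lambda p(c)\big(\sigma(c)-\gamma(c)\big)-\frac{1+\sigma(c)}{16}.
$$

If $r(c)\le\lambda/2$, then $\lambda p(c)\in[1/2,1]$. The right-hand side is then at least
$$
\frac{\sigma(c)}2-\gamma(c)-\frac{1+\sigma(c)}{16}\ge-C,
$$
because $\gamma(c)$ is logarithmic in $1+\sigma(c)$.

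If $r(c)>\lambda/2$, the right-hand side is at least $\lambda/4-\gamma(c)-\lambda/8$. This is nonnegative for $\lambda_0$ large.

In both cases $\phi(c)\ge-Cp(c)$. The cycle decomposition now gives
$$
\sum_{t\le T\wedge\Theta}\phi_{e_t}\ge-C\sum_{t\le T\wedge\Theta}\Pi_t-C,
$$
and by (A.2) the right-hand side has expectation at least $-C$. The theorem follows from (C.6). ∎

## Appendix D. Remaining proofs

### D.1. Proof of Proposition 4.1

Constants here may depend on the model. The procedure of [10] assigns treatment 1 until the first time $S$ at which the odds reach a threshold $b$. Its stopping time satisfies $T\ge S$, and the recommended $b$ is of exact order $|\log\alpha|$.

Since $\mathsf P(S<\Theta)\le1/(1+b)$, applying (A.4) to $S$ and to $T$ gives
$$
D(1)\,\mathsf E(S-\Theta)^+\ge\log b-C,
$$
$$
D(2)\,\mathsf E(T-\Theta)^+-\big(D(2)-D(1)\big)\,\mathsf E(S-\Theta)^+\ge|\log\alpha|-C.
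$$
Therefore
$$
\mathsf E[T]\ge\frac{|\log\alpha|}{D(2)}+\Big(\frac1{D(1)}-\frac1{D(2)}\Big)\log b-C.
$$
By Corollary 4.1, $V(\alpha)=|\log\alpha|/D(2)+O(1)$. ∎

### D.2. Proof of Theorem 5.1

The definition of $v$ gives $v(h)=1+\min_x(1-\pi(hx))\,v(hx)$. Hence
$$
\delta_t\equiv1+(1-\Pi_t)v(H_t)-v(H_{t-1})\in[0,\bar\lambda].
$$
Given $\mathcal G_{t-1}$, the increment of $v(H_t)\mathbf 1\{L_t=0\}$ has mean $(\delta_t-1)\mathbf 1\{L_{t-1}=0\}$. For integrable $T$, optional stopping gives
$$
\mathsf E[T\wedge\Theta]=\lambda^*-\mathsf E[v(H_T);T<\Theta]+\mathsf E\sum_{t\le T\wedge\Theta}\delta_t. \tag{D.1}
$$
If $\mathsf P(T<\Theta)\le\alpha$, this is at least $\lambda^*-\alpha\bar\lambda$. Adding (A.5) proves the lower bound.

For the upper bound, let $T=\widehat T\wedge n$. The rule has $\delta_t=0$ whenever $\Gamma_{t-1}<\bar\lambda$. By (D.1) and Lemma A.1(iii),
$$
\mathsf E[T\wedge\Theta]\le\lambda^*+C.
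$$

Let $\tau$ be the first time $t\ge\Theta$ with $\Gamma_t\ge\bar\lambda$. Lemma A.1(ii), Lemma A.2(ii), and Lemma A.2(iii) with $q=1/\bar\lambda$ give
$$
\mathsf E[\tau-\Theta;\Theta\le T]\le C\log(e\bar\lambda).
$$

Let $\tau'$ be the first time $t\ge\tau$ with $\Gamma_t\ge1/\alpha$, so that $T\le\tau'$. The treatments from time $\tau+\ell(\tau)+2$ onward belong to a single sequence $z^h$. By (L),
$$
\sum_{\tau<t<\tau'}D_t\ge D_-\big(\tau'-\tau-\ell(\tau)-2\big)-B.
$$
Since $u_\tau\ge u_\Theta^+$, Lemma A.1(i), (ii) and Lemma A.2(ii) yield
$$
\mathsf E[\tau'-\tau;\Theta\le T]\le\frac{\log(1/\alpha)-\pi_0u_0^++B}{D_-}+C\le\frac{A+B}{D_-}+C.
$$
Add the three bounds and let $n\to\infty$. The false alarm constraint follows from (2.3). ∎

### D.3. Proof of Corollary 5.1

Let $F_n=\max_{|z|=n}\mathcal I(\emptyset,z)$. Since $\mathcal I(h,zz')=\mathcal I(h,z)+\mathcal I(hz,z')$, we have $|F_{n+i}-F_n-F_i|\le B_0$. Apply Fekete's lemma to the subadditive sequence $F_n+B_0$ and the superadditive sequence $F_n-B_0$. It shows that $D$ exists and that $|F_n-nD|\le B_0$. This gives (U) with constant $2B_0$.

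Take a word that attains $F_n$, and a segment of it of length $i$. Applying (U) to the parts before and after the segment shows that the segment carries information at least $iD-5B_0$. After any other history it carries at least $iD-6B_0$. Any limit point of these words in $[K]^{\mathbb N}$ can therefore serve as $z^h$ for every $h$. Theorem 5.1 gives the rest. ∎

### D.4. Proof of Proposition 5.1

Only the choice of $X_2$ matters. Write $\{X_2=1\}=\{Y_1\in E\}$. Define a random function $\varphi$ and a random time $t^*$ as follows.

| Event | $\varphi(t)$ | $t^*$ |
|---|---|---|
| $X_2=1,\ \Theta=1$ | $It+I(t-n/2)^+$ | $3n/4$ |
| $X_2=1,\ \Theta>1$ | $2I(t-n/2)$ | $n$ |
| $X_2=2$ | $8It/7$ | $7n/8$ |

Both are $\mathcal G_\Theta$-measurable. The function $\varphi$ is convex with slopes in $[I,2I]$, and $\varphi(t^*)=|\log\alpha|$. Moreover,
$$
\mathsf E[t^*]=n\Big(\frac78-\frac1{16}\int_E(g-f)\Big),
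$$
whose minimum over $E$ is the asserted value.

The positive hazards are bounded away from zero and one. Consequently, for all $t\ge\Theta$, the sum $\sum_{\Theta<i\le t}D_i$ differs from $\varphi(t)$ by at most a $\mathcal G_\Theta$-measurable variable with mean at most $C$. Also $\mathsf E|u_\Theta|\le C$, by Lemma A.2(iv) and the bound $u_\Theta\ge\log\Pi_\Theta+\xi_\Theta$.

For the upper bound, stop when the odds reach $1/\alpha$. Lemma A.1(ii), together with the tangent to $\varphi$ at $t^*$, bounds the expected sample size by $\mathsf E[t^*]+C$.

For the lower bound, fix $\epsilon>0$. Combine (A.1), (A.3) and Kolmogorov's inequality for the sums of $\xi_t-I$. With probability tending to one, uniformly over procedures,
$$
u_t\le|\log\alpha|-\epsilon In/2\qquad\text{for all }\Theta\le t\le t^*-\epsilon n.
$$
On the other hand, if $\mathsf P(T<\Theta)\le\alpha$, then (2.3) gives
$$
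\mathsf P\big(\Theta\le T,\ u_T\le|\log\alpha|-\epsilon In/2\big)\le e^{-\epsilon In/2}.
$$
Thus $T\ge t^*-\epsilon n$ with probability tending to one, and $\mathsf E[T]\ge\mathsf E[t^*]-\epsilon n-o(n)$. Letting $\epsilon\to0$ completes the proof. ∎
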